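# Searching for the $U(1)_{L_\mu-L_\tau}$ breaking scalar with collimated electron pairs at lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar $\phi$ that breaks $U(1)_{L_\mu-L_\tau}$ and decays into two $Z'$ bosons lighter than $2m_\mu$. Existing projections for $e^+e^-\to Z\phi$ treat this decay as invisible and are limited by diboson backgrounds. We instead require $Z'\to e^+e^-$ at least once. At the benchmark of Nomura and Shimomura this happens in 13% of signal events, while a standard model photon gives such a pair with probability $2.3\times10^{-4}$. We calculate the signal and estimate the backgrounds analytically, under stated detector assumptions. The ILC significance at $m_\phi=65$ GeV rises from 2.2 to about 9, and remains above 7 up to 120 GeV. At the FCC-ee the expected limit on $\sigma(e^+e^-\to q\bar q\phi)$ is about 0.04 fb for $65\le m_\phi\le120$ GeV, compared with 0.1–1 fb in the latest invisible search. The same events determine the $Z'$ mass, gauge coupling and kinetic mixing.

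## I. Introduction

The difference between muon and tau number can be gauged without adding fermions to the standard model (SM) [1]. Its gauge boson $Z'$ was long studied as an explanation of the muon $g-2$ discrepancy. The updated SM prediction has removed the significance of that discrepancy [2], so there is no longer a preferred gauge coupling. A light $Z'$ may then be coupled too weakly for direct searches.

The scalar $\phi$ associated with the $Z'$ mass offers another way in. It is produced through its mixing angle $\alpha$ with the Higgs boson $h$, and it decays mostly into $Z'Z'$. Nomura and Shimomura [3] studied $e^+e^-\to Z\phi$ at the ILC with both $Z'$ bosons decaying into neutrinos. For $\sin\alpha=0.05$, their best tabulated significances are 9.7 at $m_\phi=30$ GeV and 2.2 at 65 GeV. They found the region above 80 GeV difficult because of the large background.

Invisible scalars have since been studied with multivariate methods at the ILC [4,5] and the FCC-ee [6], and also at $Z$ factories [7]. Desai and Robens [6] assume 10.8 ab$^{-1}$ at 240 GeV. For masses of 60–120 GeV they expect 95% CL limits of 0.1–1 fb on $\sigma(e^+e^-\to q\bar q\phi)\,BR(\phi\to{\rm invisible})$, weakest near $m_Z$. An invisible signal would not show that the decay products are gauge bosons.

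In this paper we use the subdominant decay $Z'\to e^+e^-$. Ref. [3] discussed it qualitatively, for the LHC and as a possible displaced vertex. The closest earlier analysis is that of Biswas *et al.* [8] on $Zh$ production with $h\to\gamma+{\rm invisible}$, from which we take the idea of a missing-mass cut. Events with two visible dark photons have been searched for by ATLAS [9], and studied for heavier, long-lived states at lepton colliders [10]. Our background estimate rests on the Kroll–Wada formula [11], a standard tool in dark photon searches. What is new is the application to $\phi\to Z'Z'$, and the resulting sensitivity.

Section II gives the model and section III our reference parameters. Section IV contains the signals, backgrounds and reach, and section V the conclusions.

## II. Model

We use the minimal model of Ref. [3]. It has gauge coupling $g'$, kinetic mixing $\epsilon$ with hypercharge, and a singlet of unit charge with vacuum expectation value $v_\varphi=m_{Z'}/g'$. The interactions we need are

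$$
\begin{aligned}
\mathcal L\supset{}& Z'_\mu\left(g'J^\mu_{Z'}-e\epsilon\cos\theta_W J^\mu_{\rm EM}\right)
+\frac{m_{Z'}^2}{v_\varphi}(\phi\cos\alpha+h\sin\alpha)Z'_\mu Z'^\mu\\
&+\frac{m_Z^2}{v}(h\cos\alpha-\phi\sin\alpha)Z_\mu Z^\mu ,
\end{aligned}\tag{1}
$$

where $J_{Z'}$ is the $L_\mu-L_\tau$ current and $v=246$ GeV.

The $\phi\to Z'Z'$ amplitude has magnitude $\cos\alpha\,(m_\phi^2-2m_{Z'}^2)/v_\varphi$ for longitudinal bosons and $2\cos\alpha\,m_{Z'}^2/v_\varphi$ for transverse ones. The $Z'$ is therefore longitudinal to very good accuracy, and

$$
\Gamma_{\phi\to Z'Z'}=\frac{m_\phi^3\cos^2\alpha}{32\pi v_\varphi^2},\qquad
BR(h\to Z'Z')\simeq\frac{m_h^3\sin^2\alpha}{32\pi v_\varphi^2\Gamma_h}
=4.74\sin^2\alpha\left(\frac{\rm TeV}{v_\varphi}\right)^2,\tag{2}
$$

with $\Gamma_h=4.1$ MeV. The width of $\phi$ into SM particles is $\sin^2\alpha$ times at most a few MeV. It is below 1% of the total for the numerical results below, so we set $BR(\phi\to Z'Z')=1$. Both scalars are narrow, and we neglect their interference.

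For $m_e\ll m_{Z'}<2m_\mu$, the $Z'$ width is $g'^2m_{Z'}/12\pi$ into the two neutrino flavors and $(e\epsilon\cos\theta_W)^2m_{Z'}/12\pi$ into electrons. Hence

$$
b\equiv BR(Z'\to e^+e^-)=\frac{r^2}{1+r^2},\qquad
r=\frac{e\epsilon\cos\theta_W}{g'}=0.266\,\frac{\epsilon}{g'} .\tag{3}
$$

The mean decay length of a $Z'$ with energy $E$ is

$$
\ell=\frac{12\pi(1-b)E}{g'^2m_{Z'}^2}\simeq
7\ {\rm mm}\ \frac{E}{100\ {\rm GeV}}\left(\frac{v_\varphi}{\rm TeV}\right)^2\left(\frac{100\ {\rm MeV}}{m_{Z'}}\right)^4 .\tag{4}
$$

## III. Allowed parameter space

The collider benchmark of Ref. [3] is $m_{Z'}=100$ MeV, $\epsilon/g'=1$ and $\sin\alpha=0.05$. We keep $\epsilon/g'=1$, which gives

$$
b=0.066,\qquad 2b(1-b)=0.123,\qquad b^2=4.34\times10^{-3}.\tag{5}
$$

The $\phi$ signal depends on $g'$ separately only through $\ell$. Where a value is needed we use two points, both with $\ell\lesssim7$ mm:

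- Point I: $m_{Z'}=100$ MeV, $g'=10^{-4}$, $v_\varphi=1$ TeV.
- Point II: $m_{Z'}=200$ MeV, $g'=5\times10^{-5}$, $v_\varphi=4$ TeV.

Point I is the more constrained. Its coupling is well below the neutrino trident bound, which is of order $10^{-3}$ [12]. Its photon mixing is $\epsilon\cos\theta_W=0.9\times10^{-4}$, while the NA64 missing-energy bound at this mass lies above $10^{-4}$ [13].

Exchange of $Z'$ shifts the vector coupling in $\nu_\mu e$ scattering by at most $r/(\sqrt2G_Fv_\varphi^2)=0.016$. This is within the CHARM II uncertainty of 0.017 [14]. For $\sin\alpha=0.05$, Eq. (2) gives $BR(h\to Z'Z')=1.2\%$, below the invisible-decay limit of 10.7% [15].

## IV. Signatures of $\phi$ and $Z'$ at lepton colliders

We write $(ee)$ for a collimated electron pair and consider two signals of $e^+e^-\to Z\phi$:

$$
(1)\quad jj+(ee)+E_{\rm miss},\qquad\qquad (2)\quad (ee)(ee)+X .\tag{6}
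$$

We run no simulation. The production rate, conversion probability and geometric acceptances are derived at leading order. Reconstruction efficiencies and one misidentification rate are stated inputs. The backgrounds are parton-level estimates, and we test the dependence on them in section IV D.

Unless stated otherwise, $\sqrt s=240$ GeV and $L=10.8$ ab$^{-1}$. The fine structure constant is written $\alpha_e$.

### A. Electron pairs from $Z'$ and from virtual photons

In the decay of a vector into massless fermions, the polar angle is distributed as $\frac38(1+\cos^2\theta^*)$ for helicity $\pm1$ and as $\frac34\sin^2\theta^*$ for helicity 0. For a fast vector the electron energy fraction is $z=(1+\cos\theta^*)/2$. The corresponding densities are

$$
p_T(z)=\tfrac32\left[z^2+(1-z)^2\right],\qquad p_L(z)=6z(1-z).\tag{7}
$$

We define a pair by

$$
0.9<m_{ee}/m_{Z'}<1.1,\qquad 0.1<z<0.9,\qquad E>10\ {\rm GeV},\qquad|\cos\theta|<0.95 .\tag{8}
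$$

It must have vertex-detector hits and be isolated within $20^\circ$. The cut on $z$ keeps 0.944 of $p_L$ and 0.728 of $p_T$.

In the SM such a pair comes from a virtual photon, since other diagrams lack the $1/m_{ee}^2$ pole. Current conservation suppresses the longitudinal rate by $m_{ee}^2/Q^2$, where the hard scale $Q$ is at least a few GeV after these cuts. The transverse amplitude tends to the real-photon one.

A virtual photon of mass $m$ has width $\Gamma=\alpha_em/3$ into electrons and carries the weight $m\Gamma\,dm^2/(\pi m^4)$. For any accompanying state $X$ this gives [11]

$$
d\sigma(X+ee)=d\sigma(X+\gamma)\,\frac{\alpha_e}{3\pi}\frac{dm_{ee}^2}{m_{ee}^2}\,p_T(z)\,dz .\tag{9}
$$

Integrating over Eq. (8), the probability per photon is

$$
P=\frac{2\alpha_e}{3\pi}\ln\frac{1.1}{0.9}\times0.728\simeq2.3\times10^{-4},\tag{10}
$$

independently of $m_{Z'}$ and of the process. The two searches thus have the backgrounds of real-photon searches with luminosities

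$$
PL=2.48\times10^3\ {\rm pb}^{-1},\qquad P^2L=0.57\ {\rm pb}^{-1}.\tag{11}
$$

Conversions in material add little. Their mass spectrum above $m$ contains a fraction of order $(m_e^2/m^2)\ln(m^2/m_e^2)$, or $\lesssim10^{-3}$ at 90 MeV. With a conversion probability near 1% in the inner detector, they contribute about $10^{-5}$ per photon.

We assume that a signal pair passes the mass and $z$ cuts and is reconstructed with efficiency

$$
\eta_p=0.75 .\tag{12}
$$

The mass window is wide compared with the expected resolution. For $m_{Z'}=100$ MeV the opening angle $m_{Z'}/(E\sqrt{z(1-z)})$ is at least about 2 mrad. A direction resolution of 0.05 mrad per track then gives $\delta m_{ee}\lesssim4$ MeV. Scattering in 0.5% of a radiation length contributes at most 3 MeV. A 2 T field separates the tracks by about 1 cm or more at a radius of 1 m.

### B. Production and acceptance

The Born cross section is $\sigma_0\sin^2\alpha$, where [16]

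$$
\sigma_0=\frac{G_F^2m_Z^4}{96\pi s}\left[1+(1-4\sin^2\theta_W)^2\right]
\frac{\sqrt\lambda\,(\lambda+12\mu)}{(1-\mu)^2}.\tag{13}
$$

Here $\mu=m_Z^2/s$ and $\lambda=(1-\mu-m_\phi^2/s)^2-4\mu m_\phi^2/s$. The angular distribution is proportional to $\lambda\sin^2\theta+8\mu$. Its normalized form is

$$
\tfrac12\left[1-aP_2(\cos\theta)\right],\qquad a=\frac{\lambda}{\lambda+12\mu},\tag{14}
$$

with $P_2$ the Legendre polynomial.

The scalar has momentum $p=\sqrt{\lambda s}/2$ and decays isotropically. Each $Z'$ energy is therefore uniform between $E_\pm=(E_\phi\pm p)/2$.

At fixed energy, the $Z'$ makes a fixed angle $\psi$ with the $\phi$ direction and has uniform azimuth around it. By the addition theorem its polar distribution is

$$
\tfrac12\left[1-aP_2(\cos\psi)P_2(\cos\theta)\right]\le\tfrac12\left(1+\frac a2\right),\tag{15}
$$

where we used $-\frac12\le P_2\le1$. Any cut on one $Z'$ thus removes at most $1+a/2$ times the fraction it would remove for isotropic production.

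An isotropic particle of energy $E>p_0$ has transverse momentum above $p_0$ with probability $\sqrt{1-p_0^2/E^2}$. The average over energy is

$$
F=\frac{G(E_+)-G(E_-)}{p},\qquad G(E)=\sqrt{E^2-p_0^2}-p_0\arccos\frac{p_0}{E},\tag{16}
$$

with $G=0$ for $E<p_0$.

In case (1) the invisible $Z'$ must have transverse momentum above $p_0=20$ GeV. Adding the separate losses gives a lower bound on the geometric acceptance:

$$
f_1=1-\left(1+\frac a2\right)\left[0.05+(1-F)\right]-\frac{\max(0,\,10\ {\rm GeV}-E_-)}{p}.\tag{17}
$$

For example, $m_\phi=90$ GeV gives $E_\pm=99.1$ and $20.4$ GeV, $a=0.199$, $F=0.885$ and $f_1=0.82$.

In case (2) the four-electron system must have transverse momentum above 10 GeV. Since Eq. (14) is more central than an isotropic distribution, the acceptance for $65\le m_\phi\le125$ GeV is at least

$$
1-0.1\left(1+\frac a2\right)-\left[1-\sqrt{1-(10\ {\rm GeV}/p)^2}\right]\ge f_2\equiv0.87 .\tag{18}
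$$

We count only signal events with less than $\Delta=10$ GeV of initial-state radiation. This multiplies the Born rate by [17]

$$
\kappa\simeq\left(\frac{2\Delta}{\sqrt s}\right)^{\beta}\left(1+\frac{3\beta}4\right)\simeq0.8,\qquad
\beta=\frac{2\alpha_e}{\pi}\left(\ln\frac{s}{m_e^2}-1\right).\tag{19}
$$

### C. Signals and backgrounds

By Eq. (9), we need the SM rates for hard photons. For annihilation with a photon of energy $x\sqrt s/2$ in $|\cos\theta|<c=0.95$, the initial-state spectrum is [18]

$$
\frac{d\sigma}{dx}=\sigma\big((1-x)s\big)\,\frac{\alpha_e}{\pi x}
\left\{\left[1+(1-x)^2\right]\ln\frac{1+c}{1-c}-x^2c\right\}.\tag{20}
$$

The $Z$ resonance has $\int\sigma\,ds'=12\pi^2\Gamma_{Z\to ee}/m_Z$, which gives $\sigma(Z\gamma)=6.1$ pb.

Away from the resonance, the radiator in Eq. (20) integrates to at most 0.031 for $E>10$ GeV. We use an emission probability $w=0.05$ to allow for final-state radiation.

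This value can be checked against Ref. [8], which finds 5.0 fb for $\mu^+\mu^-\nu\bar\nu\gamma$ with similar photon cuts. The cross sections $\sigma(WW)=16.4$ pb and $\sigma(ZZ)=1.36$ pb [6] give 0.21 pb for the same state without the photon. The ratio is 0.024, about half of our $w$.

#### 1. The case of $jj+(ee)+E_{\rm miss}$ signal

We require one pair, and we combine all other visible particles into a hadronic system of mass $M_{jj}$. Events with another identified lepton or a heavy-flavor tag are rejected. The kinematical cuts are

$$
85<M_{jj}<100\ {\rm GeV},\qquad p_T^{\rm miss}>20\ {\rm GeV},\qquad M_{\rm miss}^2<(40\ {\rm GeV})^2 .\tag{21}
$$

The last cut works because the signal has a single, nearly massless invisible particle.

We take the efficiency on the hadronic side to be $\eta_h=0.40$. Its factors are 0.61 for light flavors, 0.85 for the mass window, 0.8 for isolation and 0.96 for accidental vetoes. The number of selected events per Born $Z\phi$ event is

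$$
Y_1=2b(1-b)\,\eta_p\,BR(Z\to q\bar q)\,\eta_h\,\kappa f_1=0.0207\,f_1 .\tag{22}
$$

There are four types of background.

**(a) $q\bar q\gamma^*$.** Radiative return contributes $0.699\times6.1=4.3$ pb to $q\bar q\gamma$. The continuum adds about $w\times13$ pb, and we round the sum up to 6 pb. Let $\rho$ be the probability that such an event passes the vetoes and shows $p_T^{\rm miss}>20$ GeV. Its main sources are as follows.

- Particles lost within 0.1 rad of the beam carry less than 15 GeV of transverse momentum, because the cuts imply $E_{\rm miss}<145$ GeV.
- Gaussian smearing with $\delta E=0.3\sqrt{E/{\rm GeV}}$ GeV gives a probability below $10^{-4}$.
- Heavy flavors make up 0.39 of the events, and an 80% tag per jet leaves 0.04 of those. Allow a semileptonic fraction of 0.25 for each of two hadrons, a hard neutrino in half of these decays, and an unidentified lepton in a fifth. The product is $8\times10^{-4}$.

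We adopt $\rho=10^{-3}$ as an input and take no credit for the two mass cuts. This gives $6\ {\rm pb}\times PL\times\rho=15$ events.

**(b) $W^+W^-\gamma^*$.** The $q\bar q'\tau\nu$ mode has a cross section of 2.4 pb, giving $2.4\ {\rm pb}\times wPL\simeq300$ events before Eq. (21). Let the visible tau products carry a fraction $\xi$ of the tau momentum. For on-shell $W$ bosons and a collinear tau decay,

$$
M_{\rm miss}^2=(1-\xi)m_W^2,\qquad M_{jj}^2=m_W^2(1+\xi u),\qquad u=\cosh y-\sinh y\cos\vartheta .\tag{23}
$$

Here $y$ is the relative rapidity of the $W$ bosons. The angle $\vartheta$ lies between the tau and the hadronic $W$, in the rest frame of the leptonic $W$.

The cuts require $\xi>0.752$ and $u<u_0=0.727$. For isotropic decay $u$ is uniform on $[e^{-y},e^y]$, so

$$
{\rm Prob}(u<u_0)\le\max_y\frac{u_0-e^{-y}}{e^y-e^{-y}}=\frac{1-\sqrt{1-u_0^2}}2=0.157 .\tag{24}
$$

Taking $\xi$ to be uniform leaves a fraction 0.039. The electron and muon modes add about 0.5 events if the lepton veto fails 1% of the time. The total is about 12 events, without any tau veto.

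**(c) Single $W$.** The process $e\nu q\bar q'$ with a lost electron has a cross section below about 1 pb. It gives at most 124 events with a pair. With a 3 GeV mass resolution, about 0.15 of hadronic $W$ decays enter the $M_{jj}$ window. Three-body phase space puts about 0.2 of the events below the missing-mass cut. About 4 events remain.

**(d) $ZZ\gamma^*$.** The $q\bar q\nu\bar\nu$ mode has a cross section of 0.38 pb and gives 47 events with a pair. The fraction of the invisible $Z$ line shape below the missing-mass cut is

$$
\frac{\Gamma_Z}{\pi m_Z}\int_0^{(40\ {\rm GeV})^2}\frac{q^2\,dq^2}{(q^2-m_Z^2)^2}=2\times10^{-4}.\tag{25}
$$

The main background of the invisible search is therefore removed. We allow one event for it and for the smaller $Z\nu\bar\nu$ and $Zh$ processes together.

The sum is

$$
B_1\simeq15+12+4+1=32 .\tag{26}
$$

This count includes all recoil masses, so a window around $m_\phi$ would reduce it further. An experiment could measure $B_1$ from the $m_{ee}$ sidebands, or from the real-photon sample, which is $1/P$ times larger.

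#### 2. The case of $(ee)(ee)+X$ signal

We require two pairs whose total transverse momentum exceeds 10 GeV. The rest of the event must be hadrons, muons, taus or nothing, which removes Bhabha and multiphoton events. With an isolation efficiency of 0.8 for visible $Z$ decays,

$$
Y_2=b^2\eta_p^2\,(0.200+0.766\times0.8)\,\kappa f_2=1.38\times10^{-3}.\tag{27}
$$

The accepted final states have a one-photon cross section of about 10 pb, mostly from $Z\gamma$. A second photon costs a factor $w$, so

$$
B_2\simeq10\ {\rm pb}\times w\times P^2L\simeq0.3 .\tag{28}
$$

This again includes all masses, and it does not depend on $\rho$.

LEP data support the estimate. With tighter cuts on $f\bar f\gamma\gamma$, ALEPH expected 14.7 events and observed 10 in 508 pb$^{-1}$ at 130–202 GeV [19]. That corresponds to 0.03 pb, well below the 0.5 pb used in Eq. (28).

### D. Sensitivity

The signal counts are $S_i=L\sigma_0Y_i\sin^2\alpha$. We use the asymptotic likelihood formulae of Ref. [20]. The median discovery significance $Z_A$ and the expected 95% CL limit follow from

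$$
Z_A^2=2\sum_i\left[(S_i+B_i)\ln\left(1+\frac{S_i}{B_i}\right)-S_i\right],\qquad
2\sum_i\left[S_i-B_i\ln\left(1+\frac{S_i}{B_i}\right)\right]=3.84 .\tag{29}
$$

**ILC.** We first take the setup of Ref. [3]: $\sqrt s=250$ GeV, with 900 fb$^{-1}$ for each of the polarizations $(\mp80\%,\pm30\%)$. For opposite-helicity annihilation, their sum equals $1.24\times1800=2232$ fb$^{-1}$ of unpolarized data. Scaling Eq. (26) by luminosity gives $B_1=6.6$.

| $m_\phi$ [GeV] | $\sigma_0$ [fb] | $f_1$ | $S_1$ | $Z_A$ | Ref. [3] |
|---|---|---|---|---|---|
| 30 | 511 | 0.57 | 33 | 8.8 | 9.7 |
| 65 | 444 | 0.71 | 36 | 9.4 | 2.2 |
| 90 | 371 | 0.81 | 35 | 9.1 | not given |
| 120 | 260 | 0.88 | 26 | 7.3 | not given |

*Table I. ILC significance for $\sin\alpha=0.05$, from case (1) alone. The last column is the best tabulated $S/\sqrt B$ of Ref. [3].*

At 65 GeV, all four samples of Ref. [3] added in quadrature would give 3.1, against 9.4 here. The significance has no dip at $m_Z$. At 30 GeV the two methods are comparable.

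**FCC-ee.** Table II combines both cases at the energy and luminosity of Ref. [6]. As in that paper, the quoted cross section includes $BR(Z\to q\bar q)=0.699$.

| $m_\phi$ [GeV] | $\sigma_0$ [fb] | $f_1$ | $S_1$ at limit | $\sigma(q\bar q\phi)$ limit [fb] | $\sin\alpha$ limit | $\sin\alpha$, Ref. [6] |
|---|---|---|---|---|---|---|
| 65 | 503 | 0.71 | 10.3 | 0.046 | 0.011 | 0.017–0.053 |
| 80 | 451 | 0.77 | 10.5 | 0.043 | 0.012 | 0.018–0.056 |
| 90 | 411 | 0.82 | 10.7 | 0.041 | 0.012 | 0.019–0.059 |
| 100 | 367 | 0.85 | 10.7 | 0.040 | 0.012 | 0.020–0.062 |
| 120 | 267 | 0.89 | 10.8 | 0.038 | 0.014 | 0.023–0.073 |

*Table II. Expected 95% CL limits. The last column converts both ends of the 0.1–1 fb range of Ref. [6], assuming a fully invisible $\phi$.*

Our cross-section limit is a factor of two below the best end of that range. It is a factor of about 24 below the weakest end, which occurs near $m_Z$.

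At $m_\phi\simeq m_Z$ we can also make a comparison that does not depend on a particular analysis. Consider a counting search for $q\bar q+{\rm invisible}$ with perfect efficiency, no systematic error and only the $ZZ$ background. It would reach

$$
1.96\sqrt{\frac{380\ {\rm fb}}{10.8\ {\rm ab}^{-1}}}=0.37\ {\rm fb},\tag{30}
$$

which is nine times our limit.

**Dependence on the inputs.** Re-solving Eq. (29) shows how much room there is for error.

- If $B_1$ is ten times larger, every limit in Table II stays below 0.1 fb.
- The same holds if $\eta_p$ falls to 0.4 at the nominal background.
- If case (1) is discarded entirely, case (2) has a median count of zero and a Poisson limit $S_2=3.0$. This gives 0.14 fb, still well below Eq. (30).
- For smaller kinetic mixing, case (1) alone gives a limit proportional to $1/[b(1-b)]$. It stays below 0.1 fb for $\epsilon/g'\gtrsim0.7$, and below 1 fb for $\epsilon/g'\gtrsim0.2$.

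**Higgs decays.** The selection applies unchanged to $h\to Z'Z'$. With $\sigma_0=239$ fb and $f_1=0.89$, Eq. (29) gives

$$
BR(h\to Z'Z')<2.3\times10^{-4}.\tag{31}
$$

The FCC-ee projection for invisible Higgs decays is about $5\times10^{-4}$ [21].

Adding the $h$ and $\phi$ signals for $m_\phi=90$ GeV gives $\sin\alpha<0.006$ at point I and $\sin\alpha<0.011$ at point II. By Eq. (2), the invisible Higgs decay would give 0.010 and 0.041.

### E. Determination of the model parameters

The pair mass gives $m_{Z'}$. The mass recoiling against the $Z$ gives $m_\phi$, and it separates $\phi$ from $h$ unless their masses are close. Eqs. (2), (22) and (27) then give two ratios that are independent of $\alpha$ at small mixing:

$$
\frac{S_2}{S_1}=\frac{0.95\,r^2}{f_1},\qquad
\frac{S_1^h}{S_1^\phi}=\frac{\sigma_0(m_h)f_1(m_h)}{\sigma_0(m_\phi)f_1(m_\phi)}\,
\frac{m_h^3\,g'^2}{32\pi\Gamma_h\,m_{Z'}^2}.\tag{32}
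$$

The first fixes $|\epsilon|/g'$ and the second fixes $g'$. The total rate then fixes $|\sin\alpha|$.

Take point I with $m_\phi=90$ GeV and $\sin\alpha=0.05$. The FCC-ee would record about 190 single-pair events from $\phi$, 560 from $h$, and 57 two-pair events in total. The statistical errors would be about 5% on $g'$ and 7% on $\epsilon/g'$.

The energy sharing provides a further test. The distribution $6z(1-z)$ identifies a longitudinal vector boson, whereas a spin-0 particle gives a flat distribution.

## V. Summary and discussion

We have studied $e^+e^-\to Z\phi$, $\phi\to Z'Z'$ with one or both gauge bosons reconstructed as electron pairs. Each pair suppresses the corresponding SM photon rate by $2.3\times10^{-4}$. A single pair also leaves a nearly massless invisible system, which removes the $ZZ$ background.

For $\epsilon/g'=1$ and $65\le m_\phi\le120$ GeV, the ILC significance at $\sin\alpha=0.05$ is about 7–9. The FCC-ee reaches $\sin\alpha=0.011$–$0.014$, which improves on the latest invisible search by a factor between 2 and about 24 in cross section. A signal would also measure the gauge sector, which an invisible signal cannot do.

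We claim no improvement below 65 GeV, where invisible searches have less background and a $Z$ factory becomes competitive [7]. The method gives no gain if the kinetic mixing comes only from muon and tau loops, since then $b\simeq2\times10^{-5}$. The numerical reach rests on assumed efficiencies and parton-level background estimates. A full detector simulation is needed to confirm them, particularly $\eta_p$ and $\rho$.
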